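# Radion stabilization in the Randall-Sundrum model with quartic potentials on both branes and exact back reaction

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the stable flat vacua of the Goldberger-Wise (GW) model with quartic potentials on both branes. The couplings $\lambda_v$ and $\lambda_h$ are arbitrary and finite, and the back reaction on the metric is treated exactly. We prove that there is at most one stable vacuum for each relative sign of the bulk field on the two branes. When the visible tension has its Randall-Sundrum value we find the threshold in $v_h$ above which the GW vacuum exists, and we bound the resulting hierarchy from both sides. The bounds show that $kr_c\approx12$ is obtained far from the limit of infinite couplings without fine tuning the vevs. They also show that gravity imposes a largest possible hierarchy, which is independent of the hidden brane potential.

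&nbsp;

A warped extra dimension offers a geometric origin for the ratio of the weak scale to the Planck scale. In the Randall-Sundrum (RS) model [1] the fifth dimension is an $S^1/Z_2$ orbifold with metric

$$ds^2=e^{-2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2 ,\qquad A(0)=0 .\tag{1}$$

The hidden brane sits at $y=0$ and the visible brane at $y=L=\pi r_c$. Masses on the visible brane are reduced by $e^{-\ell}$, where $\ell=A(L)$. For an empty bulk $A=k|y|$, so the observed hierarchy calls for $kr_c\approx12$, but nothing fixes $r_c$.

Goldberger and Wise [2] fixed it by means of a massive bulk scalar $\chi$ with quartic potentials on the branes. They neglected its back reaction and expanded about infinite brane couplings. Mahanta [3] kept the couplings finite by making the visible potential quadratic, and suggested that the mechanism should also work with two finite quartic couplings. Cline and Firouzjahi [4] made both potentials quadratic. For two quartic potentials, still without back reaction, Dey, Maity and SenGupta [5] found exact extremum conditions in terms of the unknown boundary values of $\chi$. They solved them to first order in $1/\lambda$ (see also [6]).

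The back reaction has been included exactly for potentials built from a chosen superpotential [7, 8], and approximately or numerically in other cases [9, 10]. Lesgourgues and Sorbo [11] gave a criterion that decides whether a given background is stable. To our knowledge it has remained open how many stable vacua the original GW model has at finite couplings with exact gravity, when they exist, and which hierarchies they produce. In this report we answer these questions. We find that the backgrounds need not be known in closed form, because the visible brane imposes a polynomial equation and the hidden brane imposes an equation with a hidden convexity.

The action is

$$S=\int d^4x\int_{-L}^{L}dy\,\sqrt{-G}\left[\frac{R+12k^2}{2\kappa^2}-\frac12(\partial\chi)^2-\frac12m^2\chi^2\right]-\sum_{i=h,v}\int d^4x\sqrt{-\gamma_i}\;U_i(\chi),\tag{2a}$$

$$U_i(\chi)=T_i+\lambda_i(\chi^2-v_i^2)^2 .\tag{2b}$$

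Here $\kappa,k,m,\lambda_i,v_i$ are arbitrary positive numbers and $T_v$ is any real number. Flat branes require one adjustment, that of the four dimensional cosmological constant [7], and we make it with $T_h$. A vacuum will therefore mean a solution of the form (1) with $\chi=\chi(y)$, for some $L>0$ and some $T_h$. Without back reaction $T_h$ is an additive constant in the modulus potential, so this is the counterpart of counting all extrema of that potential. Vacua related by $\chi\to-\chi$ are identified.

With $H=A'$ the equations on $0\le y\le L$ are

$$\chi''=4H\chi'+m^2\chi,\qquad H'=\frac{\kappa^2}{3}\chi'^2,\qquad H^2=k^2+\frac{\kappa^2}{12}(\chi'^2-m^2\chi^2),\tag{3}$$

and the first two preserve the third. The boundary conditions are

$$\chi'(0)=\tfrac12U_h',\qquad \chi'(L)=-\tfrac12U_v',\qquad H(0)=\frac{\kappa^2}{6}U_h,\qquad H(L)=-\frac{\kappa^2}{6}U_v ,\tag{4}$$

where a prime on $U_i$ means $d/d\chi$. We discard the solution $\chi\equiv0$, whose radion is massless. Any other solution obeys

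$$(e^{-4A}\chi\chi')'=e^{-4A}(\chi'^2+m^2\chi^2)>0 ,\tag{5}$$

so $\chi\chi'$ vanishes at most once.

Instabilities can arise only from scalar perturbations. For these we replace $A\to A+F$, $dy\to(1+2F)dy$ and $\chi\to\chi+\psi$. A mode of four dimensional mass $\mu$ satisfies [11, 12]

$$F'-2HF=\frac{\kappa^2}{3}\chi'\psi,\qquad \chi'(\psi'-2\chi'F)-\chi''\psi=-\frac{3\mu^2}{\kappa^2}e^{2A}F ,\tag{6}$$

$$\psi'-2\chi'F=\tfrac12U_h''\psi\quad(y=0),\qquad \psi'-2\chi'F=-\tfrac12U_v''\psi\quad(y=L).\tag{7}$$

The linearized equation for $\chi$ follows from (6) by differentiation. We call a vacuum stable if every mode has $\mu^2>0$. This is so if and only if

$$\chi'\neq0\ \text{ on }[0,L],\qquad g_h\equiv\Big[\tfrac12U_h''-\frac{\chi''}{\chi'}\Big]_{0}>0,\qquad g_v\equiv\Big[\tfrac12U_v''+\frac{\chi''}{\chi'}\Big]_{L}>0 .\tag{8}$$

This is the criterion of Lesgourgues and Sorbo [11] (see also [13]). Their derivation assumes a monotonic warp factor. We do not wish to assume this, so we include a short proof.

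Suppose first that $\chi'\ne0$ and put $f=e^{-2A}F$. Eliminating $\psi$ gives

$$\Big(\frac{e^{2A}f'}{\chi'^2}\Big)'=\frac{2\kappa^2}{3}e^{2A}f-\mu^2\frac{e^{4A}f}{\chi'^2},$$

with $g_hf'=-\mu^2e^{2A}f$ at $y=0$ and $g_vf'=\mu^2e^{2A}f$ at $y=L$. If one of the $g_i$ vanishes, the $\mu=0$ solution with $f'=0$ on the other brane is a massless mode. Otherwise we multiply by $f^*$ and integrate, which gives

$$\int_0^L e^{2A}\Big(\frac{|f'|^2}{\chi'^2}+\frac{2\kappa^2}{3}|f|^2\Big)dy=\mu^2\Big[\int_0^L\frac{e^{4A}|f|^2}{\chi'^2}dy+\sum_i\frac{e^{4A}|f|^2}{g_i\chi'^2}\Big|_i\Big].\tag{9}$$

Hence (8) implies $\mu^2>0$.

It remains to find a tachyon when $\chi'$ has a zero or some $g_i$ is negative. Put $\mu^2=-\kappa^2\alpha/3$ with $\alpha>0$. The second equation in (6) gives

$$f=\rho\,(\chi'\psi'-\chi''\psi),\qquad \rho=\frac{e^{-2A}}{2\chi'^2+\alpha e^{2A}} .$$

By (3) we have $\chi'''=4H\chi''+(m^2+4H')\chi'$. The first equation in (6) then becomes $\chi'[(\rho\psi')'-W\psi]=0$, where

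$$W=(m^2+4H')\rho-4e^{2A}\chi''(\chi''-H\chi')\rho^2+\frac{\kappa^2}{3}e^{-2A}.$$

The conditions (7) become $\psi'=\beta_h\psi$ at $y=0$ and $\psi'=-\beta_v\psi$ at $y=L$, with

$$\beta_i=\tfrac12U_i''+2e^{-2A}\chi'^2g_i/\alpha .$$

The product $\chi'^2g_i$ is read as a polynomial in $\chi'$. All coefficients are regular even where $\chi'$ or $H$ vanishes. So a tachyon exists if, for some $\alpha>0$, the lowest eigenvalue of the Sturm-Liouville form

$$E_\alpha[\psi]=\int_0^L(\rho\psi'^2+W\psi^2)\,dy+\sum_i\rho\beta_i\psi^2\big|_i\tag{10}$$

is zero.

As $\alpha\to\infty$ we have $\alpha\rho\to e^{-4A}$, $\alpha W=\alpha\kappa^2e^{-2A}/3+O(1)$ and $\alpha\rho\beta_i=O(1)$. The boundary values of $\psi^2$ are bounded by $\theta\int\psi'^2+C_\theta\int\psi^2$ for any $\theta>0$. Thus $E_\alpha$ is positive for large $\alpha$.

Now let $\alpha\to0$. If $\chi'$ has no zero and $g_i<0$, take a fixed $\psi$ equal to 1 on that brane and 0 on the other. The integral stays bounded while $\rho\beta_i\to-\infty$. If instead $\chi'(y_0)=0$ for some $y_0\in[0,L]$, take $\psi=1$. Since $\chi''(y_0)=m^2\chi(y_0)\neq0$, the second term of $W$ is below $-c\,[\alpha+(y-y_0)^2]^{-2}$ near $y_0$ for some $c>0$. It contributes a negative amount of order $\alpha^{-3/2}$, and everything else is $O(\alpha^{-1})$. In both cases $E_\alpha$ takes negative values. The lowest eigenvalue is continuous in $\alpha$ and must pass through zero. This proves (8).

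We can now classify the stable vacua. Let $s=\chi^2$ and $p=\chi'/\chi$, and let the subscripts $h,v$ denote values on the branes. In a stable vacuum $\chi$ cannot vanish on a brane, since (4) would then give $\chi'=0$ there. The first two conditions in (4) read

$$p_h=2\lambda_h(s_h-v_h^2),\qquad p_v=-2\lambda_v(s_v-v_v^2).\tag{11}$$

By (5) and (8) only three types of profile can be stable.

- Type I has $p<0$ throughout, so that $v_v^2<s_v<s_h<v_h^2$. This is the GW profile.
- Type II has $p_h<0<p_v$, and $\chi$ changes sign once.
- Type III has $p>0$ throughout, so that $v_h^2<s_h<s_v<v_v^2$.

Consider the visible brane first. Put $w=s_v-v_v^2$ and $h=-\kappa^2T_v/6$. Then $p_v=-2\lambda_vw$ and $H_v=h-\kappa^2\lambda_vw^2/6$. The last equation in (3) becomes the quartic equation

$$P(w)\equiv\Big(2\lambda_v^2w^2-\frac{m^2}{2}\Big)(w+v_v^2)+\frac{6}{\kappa^2}\big(k^2-H_v^2\big)=0 .\tag{12}$$

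Using $\chi''/\chi'=4H+m^2/p$ we have $g_v=4\lambda_vs_v+2\lambda_vw+4H_v-m^2/(2\lambda_vw)$. It follows that

$$\lambda_vw\,g_v=\frac{dP}{dw}=-\frac23\kappa^2\lambda_v^2w^3+6\lambda_v^2w^2+4\lambda_v(\lambda_vv_v^2+h)w-\frac{m^2}{2}.\tag{13}$$

The roots of this cubic have a negative product and the positive sum $9/\kappa^2$. So exactly one is negative and at most two are positive. The cubic is also negative at $w=0$. Hence each of the sets $\{w>0,\ dP/dw>0\}$ and $\{w<0,\ dP/dw<0\}$ is an interval or is empty, and contains at most one root of $P$.

There is thus at most one positive root $w_+$ with $g_v>0$, and at most one root $w_-$ in $(-v_v^2,0)$ with $g_v>0$. Each fixes $\chi$, $\chi'$ and $H$ at $y=L$, up to the sign of $\chi$, and therefore fixes the solution for $y<L$. Type I must start from $w_+$, and types II and III from $w_-$.

We next follow this solution away from the visible brane and ask where the hidden brane can be placed. On an arc where $p$ is finite and nonzero we use $s$ as the variable and write a dot for $d/ds$. Then (3) gives

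$$2s\dot p=\frac{m^2}{p}+4H-p,\qquad \dot H=\frac{\kappa^2}{6}p .\tag{14}$$

Define $\Gamma(s)=s-p(s)/(2\lambda_h)$, which does not depend on $v_h$. The hidden brane must sit at a point where $\Gamma=v_h^2$, and the condition on $H(0)$ in (4) then fixes $T_h$. Since $\frac12U_h''=4\lambda_hs+p$ at such a point, we find

$$g_h=4\lambda_hs-\Big(\frac{m^2}{p}+4H-p\Big)=4\lambda_hs\,\dot\Gamma .\tag{15}$$

The stable vacua are therefore the solutions of $\Gamma(s)=v_h^2$ with $\dot\Gamma>0$. The shape of $\Gamma$ is controlled by the derivative of (14),

$$2s\ddot p=\frac23\kappa^2p-\Big(3+\frac{m^2}{p^2}\Big)\dot p ,\tag{16}$$

from which $H$ has dropped out.

Take an arc with $p<0$. It extends to $s=\infty$. Indeed (3) gives $|H|\le k+\kappa|p|\sqrt{s/12}$. On a compact range of $s>0$ the term $m^2/p$ in (14) therefore keeps $p$ away from zero as $s$ grows, and the other terms grow at most linearly in $p$.

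At a zero of $\dot\Gamma$ we have $\dot p=2\lambda_h>0$, and (16) gives $\ddot p<0$, that is $\ddot\Gamma>0$. So $\dot\Gamma$ has at most one zero, at which it turns from negative to positive. Also $\Gamma>s$, so $\Gamma\to\infty$. Thus $\dot\Gamma>0$ exactly on a half line $s>s_c$, where $\Gamma$ rises from its least value $\Gamma_{\min}$ to infinity. This applies to the arc $s>s_v$ that starts from $w_+$. It also applies to the arc $s>0$ that follows a zero of $\chi$.

Take now the arc with $p>0$ that starts from $w_-$. At a zero of $\ddot p$, equation (16) gives $\dot p>0$, and its derivative gives

$$2s\,\frac{d^3p}{ds^3}=\frac23\kappa^2\dot p+\frac{2m^2}{p^3}\dot p^2>0 .$$

Every stationary point of $\dot p$ is thus a strict minimum, and so there is at most one. The set $\{\dot p<2\lambda_h\}=\{\dot\Gamma>0\}$ is then an interval $J$, possibly empty, on which $\Gamma$ is one to one. Finally, type I needs $v_h>v_v$ and type III needs $v_h<v_v$, so they never coexist. We have proved the following result.

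**(A)** *For all values of the parameters there is at most one stable vacuum for each sign of $\chi(0)\chi(L)$. The stable vacua are as follows.*

- *Type I exists if and only if $w_+$ exists and $v_h^2$ exceeds $\Gamma_{\min}$ on its arc.*
- *Type II exists if and only if $w_-$ exists, its solution reaches a zero of $\chi$, and $v_h^2$ exceeds $\Gamma_{\min}$ on the arc beyond that zero.*
- *Type III exists if and only if $w_-$ exists and $v_h^2\in\Gamma(J)$.*

Two stable vacua can indeed occur. Take $h>k$ and $\lambda_v$ large. Then both roots $w_\pm$ exist, with $H_v\to h$ and $p_v^2\to m^2+12(h^2-k^2)/(\kappa^2v_v^2)$. For small $v_v$ the positive value obeys $p_v^2>m^2+4hp_v$. Since $-p'\ge p^2-4hp-m^2$, this $p$ grows and diverges at a finite distance from the visible brane. Meanwhile (3) keeps $H$ between $k$ and $h$ and keeps $\chi'$ bounded, so $\chi$ reaches zero. For large $v_h$ types I and II are then both present.

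The argument also covers the quadratic visible potential $U_v=T_v+\lambda_vv_v^2(\chi^2-v_v^2)$ of Ref. [3]. There $p_v=-\lambda_vv_v^2$, and the analogue of $P$ is concave in $s_v$ with $dP/ds_v=-p_vg_v/2$. That model therefore has at most one stable vacuum, which is of type I.

We now return to (2b) and study large $kr_c$. As in Refs. [2, 3] we give the visible tension its RS value $T_v=-6k/\kappa^2$, so that $h=k$ and $H<k$ everywhere. We write

$$q=-p,\qquad \epsilon=\frac{m^2}{4k^2},\qquad q_0=\sqrt{4k^2+m^2}-2k .$$

For small $\epsilon$ one has $q_0\approx\epsilon k$, but we do not assume that $\epsilon$ is small.

Since $H$ increases with $y$, a type I vacuum with $\ell>0$ needs a root $w_+$ with $H_v>0$. Such a root exists whenever

$$\lambda_v\ge\frac{\kappa^2m^2}{24k}.\tag{17}$$

To see this, note that $P(0)<0$. At the positive $w$ where $H_v=0$ we have $P=(12k\lambda_v/\kappa^2-m^2/2)s_v+6k^2/\kappa^2>0$. By the discussion after (13), $P$ crosses zero in between with positive slope. What follows holds under (17), and more generally whenever $w_+$ exists with $H_v>0$.

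Equation (12) can be rewritten as

$$q_v^2+(k+H_v)\frac{w_+}{s_v}\,q_v=m^2,\qquad s_v=v_v^2+\frac{q_v}{2\lambda_v}.\tag{18}$$

The coefficient of $q_v$ lies between $0$ and $2k$, and $q_0^2+4kq_0=m^2$. Hence $q_0<q_v<m$. At $q=q_0$ equation (14) would give $2s\dot q=4(k-H)>0$, so $q>q_0$ on the whole arc. Therefore

$$s_v+\frac{q_0}{2\lambda_h}<\Gamma_{\min}\le s_v+\frac{q_v}{2\lambda_h},$$

and (A) gives our second result.

**(B)** *The stable GW vacuum exists if and only if*

$$v_h^2-v_v^2>\frac{\Theta}{2}\Big(\frac1{\lambda_h}+\frac1{\lambda_v}\Big),\qquad q_0<\Theta<m ,\tag{19}$$

*where $\Theta$ does not depend on $v_h$ and is defined by equating the right side to $\Gamma_{\min}-v_v^2$.*

In particular (17) and $v_h^2-v_v^2\ge\frac m2(\lambda_h^{-1}+\lambda_v^{-1})$ guarantee a stable vacuum, however strong the back reaction is.

To find its hierarchy we use the distance $t=L-y$ and the function $n(t)=\int_0^tH\,dt$, which equals $\ell$ at the hidden brane. Then

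$$\frac{dq}{dt}=m^2-4Hq-q^2,\qquad \frac{ds}{dt}=2qs,\qquad \frac{dH}{dt}=-\frac{\kappa^2}{3}sq^2 .\tag{20}$$

It is convenient to put $x=\epsilon\kappa^2s/3$, so that

$$H^2=k^2\big[1-x(1-q^2/m^2)\big].\tag{21}$$

Since $\dot H<-\kappa^2q_0/6$, the function $H$ vanishes at a single finite $s=s_*$. By (21), $q<m$ for $s\le s_*$ and $x>1$ at $s_*$. At $s_*$ equation (14) gives $\dot q>0$ and hence $\dot\Gamma>0$, so $s_*>s_c$ for every $\lambda_h$.

As $v_h$ rises from the threshold (19), $s_h$ rises continuously from $s_c$ to infinity, and $d\ell/ds_h=H_h/(2q_hs_h)$. Thus $\ell$ increases strictly until $s_h=s_*$, where the total hidden tension $U_h$ vanishes. After that it decreases. Its greatest value $\ell_*$ depends only on the arc, and so not on $\lambda_h$.

The unstable part $s<s_c$ of the arc is short. Let $X=q^2+4Hq-m^2$, so that $g_h=4\lambda_hs-X/q$. From (20),

$$\frac{d}{dt}(Xe^{4n})=e^{4n}\Big(-2qX+4q\frac{dH}{dt}\Big),$$

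which is negative whenever $X\ge0$. Initially $X<4km$, and so $X<4km\,e^{-4n}$ everywhere. Consequently $g_h>0$ as soon as

$$e^{4\ell}\ge\frac{km}{q_0\lambda_hs_v}.\tag{22}$$

For $\ell\approx12\pi$ this excludes only exponentially small $\lambda_h$.

The value of $\ell$ follows from an identity. Equations (3) and (20) give

$$\frac{d(Hq)}{dt}=m^2H-4k^2q+\frac{\kappa^2m^2}{3}sq-Hq^2+2q\frac{dH}{dt}.$$

We integrate between the branes, using $q\,dt=ds/2s$, and obtain

$$\ell=\frac1{2\epsilon}\Big[\ln\frac{x_h}{x_v}-x_h+x_v\Big]-\frac{H_vq_v}{m^2}+\Delta ,\tag{23}$$

$$m^2\Delta=H_hq_h+\int Hq^2\,dt-2\int q\,\frac{dH}{dt}\,dt .\tag{24}$$

Let $H_h\ge0$, so that $\Delta>0$. From (20) we have $d(qe^{4n})/dt\le m^2e^{4n}$. Because $H$ decreases with $t$, we also have $\int_0^te^{4n}dt\le e^{4n}/4H(t)$ while $H>0$. Hence

$$q_0<q\le m\,e^{-4n}+\frac{m^2}{4H}.\tag{25}$$

With (25) and $q<m$, the three terms in (24) are bounded in turn by

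$$\frac{m^2}{4}+km\,e^{-4\ell},\qquad \frac{m^2}{4}+\frac{m^2}{8}\ln\frac{x_h}{x_v},\qquad 2m(k-H_h).$$

By (21), $k-H_h\le k\min(x_h,1)$. It follows that

$$0<\Delta<\frac12+\frac18\ln\frac{x_h}{x_v}+\frac{\min(x_h,1)}{\sqrt\epsilon}+\frac{e^{-4\ell}}{2\sqrt\epsilon}.\tag{26}$$

The same formulas locate $\ell_*$. Put $\bar x=\min(x_v,1)$ and

$$\bar\ell=\frac1{2\epsilon}\Big[\ln\frac1{\bar x}-1+\bar x\Big].$$

If $x_v<1$, the point $x=1$ comes before $s_*$, and (23) at that point gives $\ell_*>\bar\ell-k/m$. If $x_v\ge1$ this inequality is trivial.

For an upper bound we evaluate (23) at $s_*$, where the first term of (24) vanishes. With $b=1+\epsilon/4$ this gives

$$\ell_*<\frac1{2\epsilon}\max_{x\ge x_v}\Big[b\ln\frac{x}{x_v}-x+x_v\Big]+\frac14+\frac1{\sqrt\epsilon}.$$

The maximum is at most $b\ln(b/\bar x)-b+\bar x$, and $b\ln b-b+1\le(b-1)^2/2$. We arrive at our third result.

**(C)** *The hierarchy of the GW vacuum has a greatest value $\ell_*$ as $v_h$ varies. This value does not depend on $\lambda_h$, and it satisfies*

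$$-\frac1{2\sqrt\epsilon}<\ell_*-\bar\ell<\frac1{\sqrt\epsilon}+\frac18\ln\frac1{\bar x}+\frac14+\frac{\epsilon}{64}.\tag{27}$$

*Every $\ell\in(0,\ell_*)$ that obeys (22) is realized, for exactly one $v_h$, by a stable GW vacuum with positive hidden tension. The hierarchy of such a vacuum is given by (23) with the error bound (26), where $s_h=v_h^2-q_h/2\lambda_h$ and $q_h$ obeys (25).*

For small $\epsilon$ and fixed $\bar x<1$, equation (27) determines $\ell_*$ with a relative error $O(\sqrt\epsilon)$. Without back reaction $\ell$ would grow indefinitely with $v_h$.

The two couplings also play different roles. We saw that $\lambda_h$ is almost unrestricted. On the other hand $s_v>q_0/2\lambda_v$, so $\lambda_v\le\epsilon\kappa^2q_0/6$ forces $x_v>1$. For $\epsilon=0.01$ equation (27) then gives $\ell_*<11$, whatever the vevs are.

Let us evaluate the bounds for couplings of the size considered in Ref. [3]. In units with $k=1$ take $\epsilon=0.01$, $\kappa=\lambda_h=\lambda_v=1$ and $v_v^2=2\epsilon=0.02$. Then $k/\lambda_vv_v^2=50$, which is far from the GW limit, and (17) holds. Equation (18) gives $0.0389<q_v<0.0390$ and $0.03945<s_v<0.0395$.

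Place the hidden brane at $s_h=0.085$. Equations (23) and (26) give $37.3<\ell<38.1$, so (22) holds and the vacuum is stable. By (25), $q_h=0.0100$ to the accuracy shown, so $v_h^2=0.090$. Since $0.9997<H<1$ between the branes,

$$11.8<kr_c<12.2\qquad\text{for}\qquad v_h/v_v\approx2.1 .\tag{28}$$

No large ratio of vevs and no delicate cancellation is involved.

If instead $\lambda_h,\lambda_v\to\infty$, then $s_i\to v_i^2$, $q_v\to m$ and $H_v\to k$. Equation (23) becomes

$$\ell=\frac1\epsilon\ln\frac{v_h}{v_v}-\frac1{2\sqrt\epsilon}-\frac{\kappa^2}{6}(v_h^2-v_v^2)+\Delta .$$

The first term is the GW result [2], and the second is the known shift of the minimum [4, 5]. The third is the slow roll gravitational correction, which has an analogue in the solvable model of Ref. [7]. What is new is that (23) holds at finite couplings and any back reaction, with a controlled remainder.

We finally ask whether a second stable vacuum can occur at small $kr_c$, a possibility considered in Ref. [3]. Keep $T_v=-6k/\kappa^2$ and require a positive hidden tension, as in the RS geometry. Then $0<H<k$, and (3) gives $\chi'^2<m^2\chi^2$. So $\chi$ has no zero and type II is absent. By (A) there is at most one stable vacuum, for any ratio $\lambda_v/\lambda_h$.

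For $v_h<v_v$ this vacuum can only be of type III, with $0<p<m$. In that case $p'=m^2-p^2+4Hp\ge m(m-p)+4Hp$, and therefore

$$\ell=\int\frac{H\,dp}{p'}<\int_0^m\frac{k\,dp}{m(m-p)+4kp}=\frac{k}{4k-m}\ln\frac{4k}{m}.\tag{29}$$

For $\epsilon=0.01$ this is less than $0.8$. Such a vacuum generates no useful hierarchy, and it never coexists with the GW vacuum.

In conclusion, we have classified the stable flat vacua of the GW model with two quartic brane potentials, at all finite couplings and with exact back reaction. There is at most one for each relative sign of the field on the branes. With the RS value of the visible tension and a positive hidden tension there is at most one altogether. The GW vacuum appears at the threshold (19), its hierarchy is given by (23) and (26), and this hierarchy cannot exceed the value $\ell_*$ located in (27). In particular the suggestion of Ref. [3], that $kr_c\approx12$ can be reached with two finite quartic couplings, holds in the full five dimensional theory. Our statements concern classical linear stability, flat branes and $m^2>0$. Curved branes and quantum tunnelling are not treated here.

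**References**

1. L. Randall and R. Sundrum, Phys. Rev. Lett. 83, 3370 (1999).
2. W. D. Goldberger and M. B. Wise, Phys. Rev. Lett. 83, 4922 (1999).
3. U. Mahanta, hep-ph/0006350.
4. J. M. Cline and H. Firouzjahi, hep-ph/0005235.
5. A. Dey, D. Maity and S. SenGupta, hep-th/0611262.
6. *Mass of the stabilized radion in the limit of finite quartic coupling*, arXiv:1703.00246.
7. O. DeWolfe, D. Z. Freedman, S. S. Gubser and A. Karch, Phys. Rev. D 62, 046008 (2000).
8. L. Da Rold, E. Megías, M. Quirós and L. Salas, arXiv:2611.25473.
9. T. Konstandin, G. Nardini and M. Quirós, arXiv:1007.1468; S. Lüst, M. Nee and L. Randall, arXiv:2510.11771.
10. J. M. Lizana, M. Olechowski and S. Pokorski, arXiv:1911.11124.
11. J. Lesgourgues and L. Sorbo, hep-th/0310007.
12. T. Tanaka and X. Montes, Nucl. Phys. B 582, 259 (2000); C. Csáki, M. L. Graesser and G. D. Kribs, Phys. Rev. D 63, 065002 (2001).
13. M. Olechowski, arXiv:0801.1605; arXiv:2408.15343.
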